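\documentclass[envcountsame]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\Rt}{\mathrm{Right}}
\newcommand{\RCA}{\mathrm{RCA}}
\newcommand{\hsriq}{Horn-$\mathcal{SRIQ}$}
\newcommand{\hshiq}{Horn-$\mathcal{SHIQ}$}
\newcommand{\pc}[1]{\langle #1\rangle}
\newcommand{\s}[1]{\mathsf{#1}}

\begin{document}
\title{An Exact Acyclicity Notion for the Restricted Chase over \hshiq{} and Its Limits in \hsriq}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Carral, Feier and Hitzler gave a hierarchy $\RCA_n$ of sufficient conditions for termination of the restricted chase over \hsriq{} TBoxes. We define one decidable condition that strictly contains the whole hierarchy. It is also necessary for termination unless the TBox has a role chain of the form $S\circ R\sqsubseteq R$ or $R\circ S\sqsubseteq R$ with $S\neq R$. In particular, termination on all ABoxes is decidable for \hshiq, where equality is present. The exception cannot be removed: with a single chain of either form, and no equality, termination is $\Pi^0_2$-complete.
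\end{abstract}

\section{Introduction}

Queries over a Horn description logic ontology can be answered by materializing its consequences with the chase, provided that the chase stops. Since data change more often than TBoxes, one wants to know that it stops on every ABox. Carral, Feier and Hitzler \cite{CFH} study this question for \hsriq{} and a deterministic restricted chase, which exhausts equality and Datalog rules before each parallel application of the existential rules. Their main theorem states that this chase terminates for TBoxes that are \emph{restricted chase acyclic} ($\RCA_n$).

Our main contribution is to determine how far this theorem can be strengthened. Call the axioms $S\circ R\sqsubseteq R$ and $R\circ S\sqsubseteq R$ with $S\ne R$ \emph{one-sided}. We define \emph{small instance acyclicity} (SIA) and prove the following.
\begin{enumerate}
\item[(i)] SIA is decidable and implies termination for all \hsriq{} TBoxes. It strictly contains the union of the classes $\RCA_n$ (Theorems~\ref{thm:sia} and~\ref{thm:compare}).
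\item[(ii)] Without one-sided axioms, SIA is \emph{equivalent} to termination (Theorem~\ref{thm:sia}). This case includes \hshiq.
\item[(iii)] With one one-sided axiom, termination is $\Pi^0_2$-complete (Theorem~\ref{thm:hard}). Thus no hierarchy of uniformly decidable conditions captures it for \hsriq.
\end{enumerate}

Later acyclicity notions \cite{RMFA,KZY,EMFA} extend $\RCA_n$ or model-faithful acyclicity \cite{MFA} in several directions, but they remain sufficient conditions. Decision procedures are known for linear rules \cite{LMTU,GLMO} and for single-head guarded and sticky rules \cite{GMP}. These concern arbitrary fair orders of rule application, and they cover neither equality nor transitivity. Undecidability is known for general rules \cite{CGLT}, and for a purpose-built class with decidable query entailment \cite{LM}. To our knowledge, (ii) and (iii) are the first exact results for the chase of \cite{CFH}.

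We borrow several ideas. Role chains are compiled into concept names as in \cite{HS}. Pumping a repeated local configuration is also the method of \cite{LMTU}. Treating large values as infinite is in the spirit of Rackoff \cite{Rackoff}. Switching off a rule by supplying a harmless witness resembles the emergency brake of \cite{KMR}.

Sections~\ref{sec:pre} and~\ref{sec:chase} fix the logic and the chase, and Section~\ref{sec:rca} recalls $\RCA_n$. Section~\ref{sec:sia} develops SIA, Section~\ref{sec:hard} proves the lower bound, and Section~\ref{sec:end} concludes.

\section{Preliminaries}\label{sec:pre}

\subsubsection{Description Logics}
We use the normal form of \cite{CFH}. A TBox is a finite set of axioms
\begin{gather*}
A_1\sqcap\dots\sqcap A_n\sqsubseteq B,\quad A\sqsubseteq\forall R.B,\quad A\sqsubseteq{\le}1\,R.B,\quad A\sqsubseteq\exists R.B,\\
S\sqsubseteq R,\quad S^-\sqsubseteq R,\quad S\circ V\sqsubseteq R
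\end{gather*}
over concept and role names. An ABox is a finite set of facts $A(a)$ and $R(a,b)$. The name $\top$ holds everywhere, $\bot$ is an ordinary name, and there is no unique name assumption. A \emph{structure} is a set of facts, and the \emph{type} of an element is its set of concept names.

A \emph{role} is a role name or its inverse, and we regard the role axioms as closed under inversion. For words over roles, we write $u\Rightarrow v$ if $v$ results from $u$ by zero or more replacements of the left side of a role axiom by its right side. The role axioms derive $R(x,y)$ exactly if there is a $u$-path from $x$ to $y$ with $u\Rightarrow R$.

We take the usual conditions on TBoxes \cite{HKS} in the following form. Roles in at-most axioms are \emph{simple}: no word of length at least two reduces to them. Moreover, roles have integer ranks, invariant under inversion, such that $S\sqsubseteq R$ implies that $S$ has rank at most that of $R$, and in $S\circ V\sqsubseteq R$ each of $S,V$ equals $R$ or has lower rank.

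We use two decidability results. Conjunctive query entailment is decidable for $\mathcal{SHIQ}$ \cite{GLHS}. Finite satisfiability is decidable for $C^2$, two-variable logic with counting quantifiers \cite{PH}.

\subsubsection{Tame Role Axioms}
A TBox is \emph{$k$-tame}, for $k\ge1$, if whenever $uu'\Rightarrow R$ there is a word $v$ with $|v|\le k$, $u'\Rightarrow v$ and $uv\Rightarrow R$.

Call two roles equivalent if each reduces to the other. For an equivalence class $C$, let $\Rt(C)$ contain every $S$ for which there is a one-sided axiom $R\circ S\sqsubseteq R$ with $R\in C$. We obtain $\T^\circ$ from $\T$ as follows. For each $C$ with $\Rt(C)\neq\emptyset$, choose $R\in C$ and a fresh role $P_C$, and add
\[S\sqsubseteq P_C\ \ (S\in\Rt(C)),\qquad P_C\circ P_C\sqsubseteq P_C,\qquad R\circ P_C\sqsubseteq R.\]
To stay in normal form, we take $P_C$ to be an inverse exactly if $R$ is one. Ranking $P_C$ just below $R$ shows that $\T^\circ$ is a \hsriq{} TBox. If $\T$ has no one-sided axiom, then $\T^\circ=\T$.

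\begin{lemma}\label{lem:tame}
$\T^\circ$ is $(3r+1)$-tame, where $r$ is the number of its roles.
\end{lemma}
\begin{proof}
Assume $u$ is non-empty, since otherwise $v=R$ works. In a derivation tree for $uu'\Rightarrow R$, follow the path from the root to the last letter of $u$. The right siblings along this path derive $u'$. By the rank condition, the path never returns to a class it has left, so it splits into at most $r$ stretches of equivalent roles.

Consider a stretch with class $C$, and let $R'\in C$. Its right siblings lie in $\Rt(C)\cup\{P_C\}$ or, if $C$ contains a transitive role, in $C$. Those before the first letter from $C$, if any, reduce to $P_C$. The remaining ones, if any, reduce to $R'$. The bottom role of the stretch absorbs these at most two letters, and can then absorb its left siblings as before. A step that leaves a stretch contributes at most one further letter.\qed
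\end{proof}

\section{The Chase Algorithm}\label{sec:chase}

The \emph{closure} of a structure under $\T$ is obtained by adding facts and merging elements until all non-existential axioms hold.

\begin{definition}
The \emph{restricted chase} of an ABox starts with its closure $G_0$. Round $t$ considers every axiom $A\sqsubseteq\exists R.B$ and every element $x$ of $G_{t-1}$ that has $A$ but no $R$-successor in $B$. For each such pair it adds $R(x,y)$ and $B(y)$ with a fresh $y$. The closure of the result is $G_t$. The chase \emph{stops within $t$ rounds} if round $t+1$ adds nothing. A TBox \emph{terminates} if its chase stops on every ABox.
\end{definition}

This is the chase sequence of \cite{CFH}, with its steps grouped into rounds. Here and in Section~\ref{sec:rca} we read renaming as in \cite{EMFA}: it replaces whole arguments of facts, and Skolem terms serve only as names.

\begin{example}\label{ex}
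Let $\T=\{A\sqsubseteq\exists E.A,\ E^-\sqsubseteq E,\ E\sqsubseteq R,\ A\sqsubseteq\forall E.B,\ B\sqsubseteq\exists R.A\}$. An element created as an $E$-successor has its creator as a witness for both existential axioms. An element created as an $R$-successor obtains $B$ only together with an $E$-successor, which is then a witness for the last axiom. So the chase always stops within two rounds.
\end{example}

\section{Restricted Chase Acyclicity}\label{sec:rca}

We recall the notion from \cite{CFH}. Give each existential axiom $\rho=A\sqsubseteq\exists R.B$ a function symbol $f_\rho$. The facts that \emph{create} $f_\rho(s)$ are $A(s)$, $R(s,f_\rho(s))$, $B(f_\rho(s))$ and those that create $s$. The term $f_\rho(s)$ is \emph{restricted} if $s$ has an $R$-successor in $B$ in the closure of the facts that create $s$.

The set $\V_\T$ contains all facts over a single constant $\star$, and is closed under the Datalog rules of $\T$ and the following operations.
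\begin{itemize}
\item From $A(s)$ add $R(s,f_\rho(s))$ and $B(f_\rho(s))$, unless $f_\rho(s)$ is restricted.
\item If an at-most axiom equates $t$ and $u$, and $t$ is no deeper than $u$, add a copy of each fact with $u$ replaced by $t$.
\end{itemize}
The TBox is $\RCA_n$ if no term in $\V_\T$ has $n+1$ nested occurrences of one function symbol.

\begin{theorem}[\cite{CFH}]\label{thm:old}
Every $\RCA_n$ TBox terminates.
\end{theorem}

In Example~\ref{ex}, let $f$ belong to the last axiom. No term $f(\cdots f(\star))$ is restricted, and each of them receives $B$ in $\V_\T$ through an $E$-successor. Hence this terminating TBox is not $\RCA_n$ for any $n$.

\section{Small Instance Acyclicity}\label{sec:sia}

Until Section~\ref{sec:notion} we fix a $k$-tame TBox $\T$. A \emph{constant} is a number computable from $\T$ and $k$. We show that a long chase yields an infinite chase on an ABox of constant size.

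The proof follows one line of descent through the chase. If this line moves down quickly for long enough, we repeat a piece of it. Otherwise its elements reach their final state after a constant delay. It then behaves like a finite automaton walking on a fixed structure.

\subsection{Runs and Lineages}

For every concept name $A$ of $\T$ and role word $v$ with $1\le|v|\le k$, introduce a concept name $\pc vA$, and put $\pc\varepsilon A=A$. The $\mathcal{SHIQ}$ TBox $\Lc$ consists of:
\begin{itemize}
\item the conjunction axioms, at-most axioms and chain-free role axioms of $\T$;
\item $\exists S.\pc uA\sqsubseteq\pc vA$ whenever $Su\Rightarrow v$;
\item $\pc{R^-}A\sqsubseteq B$ for each $A\sqsubseteq\forall R.B$ in $\T$;
\item the \emph{generators}, which are the existential axioms of $\T$, called \emph{ordinary}, and the \emph{auxiliary} axioms $\pc{Sv}A\sqsubseteq\exists S.\pc vA$.
\end{itemize}
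From now on, \emph{models} are models of $\Lc$, and \emph{closed} structures satisfy all of $\Lc$ except possibly the generators. Let $d$ be the number of concept names and $g$ the number of generators of $\Lc$.

Applying an ordinary generator attaches a fresh successor. Applying an auxiliary one attaches a whole fresh $Sv$-path, in which each element is labelled with the name for the rest of the path. The \emph{run} $F_0,F_1,\dots$ of a finite closed structure $F_0$ proceeds in rounds. Each round applies every generator at every element satisfying its left side, \emph{even if a witness exists}, and then takes the closure. A round multiplies the size by at most $1+gk$.

We give an element and its later images the same name. The limit $F_\infty$ is a model, and a homomorphism from $F_t$ to a model extends to $F_\infty$. A homomorphism $F_s\to F'_t$ between two runs extends to $F_{s+j}\to F'_{t+j}$.

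An ordinary generator $A\sqsubseteq\exists R.B$ is \emph{active} at $x$ if $x$ has $A$ but not $\pc RB$. A \emph{lineage} is a sequence $x_0,x_1,\dots$ with \emph{birth times} $0=t_0<t_1<\cdots$, where $x_0\in F_0$ and $x_j$ is attached to $x_{j-1}$ in round $t_j$ by a generator $\rho_j$ that is active at $x_{j-1}$ at time $t_j-1$. The \emph{age} of $x_j$ at time $t$ is $t-t_j$.

For an at-most axiom $e=A\sqsubseteq{\le}1\,R.B$, we write $x\cdot e=y$ if $A(x)$, $R(x,y)$ and $B(y)$ hold, and call $y$ a \emph{functional successor} of $x$. We extend this notation to words $w$ of at-most axioms, and write $\fc(x)$ for the set of all elements $x\cdot w$. Homomorphisms between closed structures preserve these partial functions.

\begin{lemma}\label{lem:transfer}
\emph{(a)} For each ABox with $m$ individuals there is a closed $F_0$ with at most $m$ elements such that, whenever the chase adds an element in round $t$, some lineage has a birth at time $t$.

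\emph{(b)} Suppose a run has an infinite lineage, or $\fc(x)$ is infinite in $F_\infty$ for some $x\in F_0$. Then the chase does not stop on some ABox with no more individuals than $F_1$ has elements.
\end{lemma}
\begin{proof}
Let $G$ be closed under $\T$. Let $\hat G$ add $\pc vA(x)$ whenever a $v$-path leads from $x$ to an element in $A$. Then $\hat G$ is closed and satisfies the auxiliary generators.

For closed $F$, let $F^\flat$ forget the new names and close under all role axioms. This adds no facts about simple roles. Suppose $R(x,y)$ and $A(y)$ hold in $F^\flat$, so that $F$ has a path $S_1\cdots S_n\Rightarrow R$ from $x$ to $y$. Put $v_n=\varepsilon$. Tameness gives words $v_{n-1},\dots,v_1$ and $v_0=R$ of length at most $k$ with $S_iv_i\Rightarrow v_{i-1}$ and $S_1\cdots S_{i-1}v_{i-1}\Rightarrow R$. Hence $\pc RA(x)\in F$. In particular, $F^\flat$ is closed under $\T$.

Call $F$ \emph{honest} if each of its facts $\pc vA(x)$ is witnessed by a path in $F^\flat$. Each $\hat G$ is honest. So is the structure $F_1$ of any run, because of the auxiliary generators.

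Let $F_0$ be honest and let $G_t$ be the chase of $F_0^\flat$. Starting from the identity, we define homomorphisms $\alpha:F_t\to\hat G_t$ and $\beta:G_t\to F_t^\flat$. The map $\beta$ sends a fresh element to the corresponding fresh element. So does $\alpha$ if the chase creates one; otherwise it uses an existing witness or path. Say that $x$ and $x'$ correspond if $\alpha(x)=x'$ and $\beta(x')=x$. For such a pair, a generator is active at $x$ exactly if the chase applies it at $x'$, and then the new elements correspond. So lineages match the chains of creation in the chase.

This proves (a), with $F_0=\hat G_0$, and the first case of (b), with the ABox $F_1^\flat$. For the second case, suppose the chase of $F_1^\flat$ stops at $G_t$. Then $\hat G_t$ is a model, so $F_\infty$ maps to it. Every $x\cdot w$ of $F_\infty$ is thus defined in $G_t$, and by $\beta$ in the finite structure $F_{1+t}$.\qed
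\end{proof}

A \emph{history} $\eta$ is an increasing sequence $\eta(0)\subseteq\eta(1)\subseteq\cdots$ of types. The history of $x$ \emph{from time $s$} lists its types at times $s,s+1,\dots$. The \emph{driven run} $\E^\eta$ starts from a single element $o$, and adds $\eta(t)$ to $o$ before the closure at time $t$.

If $\eta$ is the history of an element in some run, then $\E^\eta$ maps into that run, so $o$ has history exactly $\eta$. If $\eta$ is constantly $\sigma$, we write $\E^\sigma$, with limit $U_\sigma$. A type $\sigma$ is \emph{saturated} if $o$ has type $\sigma$ in $U_\sigma$. All types in a model are saturated. Lemmas~\ref{lem:forest}, \ref{lem:local}, \ref{lem:growth} and~\ref{lem:pump} below also apply to driven runs.

\subsection{Forests and Settled Elements}

A \emph{forest} is a structure with a distinguished \emph{core}, from which all other elements hang in trees. Role facts involving a non-core element link a parent with a child. The \emph{tree of $x$} consists of $x$ and its descendants, with their types and the role facts between parents and children. The \emph{branch} of a non-core element is its tree together with the role facts linking it to its parent.

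A forest is \emph{justified} if the tree of each $x$ maps into every model, with $x$ sent to any prescribed element whose type includes that of $x$. Unless stated otherwise, the core of $F_0$ is all of $F_0$, which is then trivially justified.

\begin{lemma}\label{lem:forest}
If $F_0$ is a justified forest, so is every $F_t$. If $x$ has type $\sigma$ in $F_\infty$, every finite part of its tree maps to $U_\sigma$ with $x\mapsto o$.
\end{lemma}
\begin{proof}
Compute closures one step at a time. Each merge is \emph{centred} at the element whose at-most axiom causes it. It identifies two core elements, two siblings, a child of the centre with the centre's parent, or a child of a core centre with a core element. In each case a forest remains.

Fix $x$. If a step takes place within the tree of $x$, the homomorphism extends or factors through it, because the target is a model. A concept added to $x$ from outside only narrows the choice of targets. If elements leave the tree, we restrict the homomorphism. If $x$ takes part in any other merge, we combine the homomorphisms for the two trees. Finally, a finite part of a tree in $F_\infty$ comes from the corresponding tree in some $F_t$.\qed
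\end{proof}

Let $y$ be attached to $x$ by an ordinary generator. We call $y$ \emph{loose} as long as it is not a functional successor of $x$.

\begin{lemma}\label{lem:local}
Let $y$ be attached to $x$ by an ordinary generator $\rho$ in round $s+1$, and let $\eta$ be the history of $x$ from time $s$. Whether $y$ is loose at time $s+j$ depends only on $\rho$ and $\eta(0),\dots,\eta(j)$. While $y$ is loose, it is a child of $x$, and the same data determine the development of its branch up to isomorphism. The branch contains only elements created in it, and an element that has left it does not return.
\end{lemma}
\begin{proof}
We use induction on $j$. The order of closure steps is immaterial, so we first add $\eta(j)$ to $x$. Next we perform the steps that derive facts from the branch and the type of $x$, and the merges centred in the tree of $y$. Such a merge may identify a child of $y$ with $x$. The subtrees of that child then leave the branch, while $x$ gains nothing beyond $\eta(j)$.

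If $y$ becomes a functional successor of $x$, it is no longer loose. Otherwise we continue until none of these steps applies. The remaining steps cannot change the type of $x$. They could affect the branch only through a merge centred at $x$ and involving $y$, which is impossible while $y$ is loose.\qed
\end{proof}

An element $x$ is \emph{settled} at time $t$ if the substructure of $F_\infty$ induced by $\fc(x)$ maps to $F_t$ with $x\mapsto x$. This substructure is then already present in its final form. Functional successors of settled elements are settled. A \emph{functional descent} is a path in which each element is a child and a functional successor of the previous one.

\begin{lemma}\label{lem:constants}
It is decidable whether $\fc(o)$ is infinite in some $U_\sigma$. If it never is, there are constants $D$ and $K\ge1$ with the following properties.
\begin{enumerate}
\item Functional descents in limits of runs have length at most $D$.
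\item In each $\E^\sigma$, the element $o$ is settled at time $K$. So is every $y$ attached to $o$ by an ordinary generator in round $1$, and the role facts between $o$ and $y$ are final at that time.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $U_\sigma$ is a tree-shaped universal model, the existence of the elements $o\cdot w$ and $y\cdot w$, and all facts about them, can be determined by query entailment. So we can compute the following finite graph. Its vertices are the pairs $(\sigma,e)$ such that $\sigma$ is saturated and $o\cdot e$ exists in $U_\sigma$. There is an edge from $(\sigma,e)$ to $(\sigma',e')$ if, in $U_\sigma$, the element $o\cdot e$ has type $\sigma'$ and $o\cdot ee'$ exists and differs from $o$.

Let $z$ have type $\sigma$ in the limit of a run, and let $z\cdot e$ be a child of $z$. There are homomorphisms from $U_\sigma$ to the limit and, by Lemma~\ref{lem:forest}, from finite parts of the tree of $z$ back to $U_\sigma$. Hence $z\cdot e$ has the type of $o\cdot e$. Also, $z\cdot ee'$ is a child of $z\cdot e$ exactly if $o\cdot ee'$ exists and differs from $o$.

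So functional descents give paths in the graph, and paths starting at $(\sigma,e)$ give functional descents from $o$ in $U_\sigma$. A cycle makes some $\fc(o)$ infinite. If there is no cycle, let $D$ be the number of vertices. The sets $\fc(o)$ and $\fc(y)\cup\{o\}$ then induce finite computable substructures of $U_\sigma$. We find $K$ by running each $\E^\sigma$ until they appear.\qed
\end{proof}

If some $\fc(o)$ is infinite, Lemma~\ref{lem:transfer}(b) already gives an infinite chase on an ABox of constant size. We therefore assume that $D$ and $K$ exist.

Fix a lineage, and let $1\le j\le i$ and $t\ge t_i$. We call $j$, or $x_j$, a \emph{barrier} of $(i,t)$ if at time $t$ the element $x_j$ is loose and its branch contains $x_j,\dots,x_i$. By Lemma~\ref{lem:local}, it is then a barrier of $(i',t')$ whenever $j\le i'\le i$ and $t_{i'}\le t'\le t$.

The lineage is a walk in $F_t$. Consider an edge on the path from the core to $x_i$, and the last time the walk descends along it. This shows that \emph{each such edge leads to a functional successor or to a barrier of $(i,t)$}.

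\begin{lemma}\label{lem:growth}
\emph{(a)} Let $x_{j-1}$ be settled at time $t\ge t_j$. At time $t+K$, the element $x_j$ is settled and its role facts with $x_{j-1}$ are final. If it is loose then, it is loose forever.

\emph{(b)} Let $j$ be a barrier of $(i,t)$, and let $x_{j-1},\dots,x_i$ be born and settled by time $t-K$. Then $j$ is a barrier of $(i,t')$ for all $t'\ge t$.
\end{lemma}
\begin{proof}
(a) Let $\sigma$ be the final type of $x_{j-1}$, and let $y$ be attached to $o$ by $\rho_j$ in round $1$ of $\E^\sigma$. There is a homomorphism $h:\E^\sigma_K\to F_{t+K}$ with $o\mapsto x_{j-1}$ and $y\mapsto x_j$. If $y$ is a functional successor of $o$ in $U_\sigma$, it is one at time $K$. Then $x_j$ is a functional successor of a settled element at time $t+K$, and we are done.

Otherwise, let $\eta$ be the history of $x_{j-1}$ from time $t_j-1$. The run $\E^\eta$ maps to $U_\sigma$. By Lemma~\ref{lem:local}, $x_j$ is loose forever, and its limit branch maps to $U_\sigma$ with $x_{j-1}\mapsto o$ and $x_j\mapsto y$. In $F_\infty$, the set $\fc(x_j)$ consists of a part inside this branch and possibly $\fc(x_{j-1})$. The first part, together with $x_{j-1}$, maps into $\fc(y)\cup\{o\}$, hence to $\E^\sigma_K$, and by $h$ to $F_{t+K}$. The second part maps to $F_{t+K}$ by assumption. The two maps agree on their only common element $x_{j-1}$.

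(b) By (a), $x_j$ is loose forever, and the subtree of $F_t$ covered by the walk $x_{j-1},\dots,x_i$ has its final types and role facts. The first merge between two of its elements would be centred at a common neighbour, which belongs to this subtree. That merge would already have happened by time $t$. So the subtree keeps its shape.\qed
\end{proof}

A closed structure $Z$ is \emph{stable} if all its types are saturated and the following holds. Whenever $z$ has type $\sigma$, and both $z\cdot e$ in $Z$ and $o\cdot e$ in $U_\sigma$ exist, the map $o\mapsto z$, $o\cdot e\mapsto z\cdot e$ preserves all facts about these two elements. The structure is \emph{complete} if, in addition, $z\cdot e$ exists whenever $o\cdot e$ does.

For stable $Z$, we build $Z^+$ by hanging below each $z$ of type $\sigma$ copies of the branches of $U_\sigma$ at $o$. We omit a branch if it starts with some $o\cdot e$ for which $z\cdot e$ exists. The result is a model: copied elements keep their neighbourhoods, each generator at $z$ keeps a witness, and no at-most axiom at $z$ is violated. If $Z$ is complete, its elements gain no functional successors in $Z^+$.

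\begin{lemma}\label{lem:complete}
\emph{(a)} Let $F_0$ be a justified forest. Let $Z$ contain its core, be closed under parents, and induce a complete structure. Then $Z$ is closed under functional successors, is settled at time $0$, and never changes.

\emph{(b)} A set of settled elements that is closed under functional successors induces a complete structure.

\emph{(c)} If $F_0$ has $m$ elements, the core is settled at time $\tau_0=c\,m^2$ for a constant $c$.
\end{lemma}
\begin{proof}
(a) Since $F_0$ is justified, the identity on $Z$ extends to a homomorphism $F_0\to Z^+$, and hence to $F_\infty\to Z^+$. This map sends $\fc(z)$ into $Z$ for every $z\in Z$.

(b) If $z$ is settled and has type $\sigma$, then $U_\sigma$ maps to $F_\infty$ with $o\mapsto z$, and $\fc(z)$ maps back to the current structure.

(c) The core changes only by merges and new facts, and so at most a constant times $m^2$ times. Hence there is a time $t$, at most a constant times $m^2$, such that the core is unchanged from $t$ to $t+K$. For each core element $z$ of type $\sigma$ we have $\E^\sigma_K\to F_{t+K}$ with $o\mapsto z$. So the core is a stable structure $Z$. Since $F_\infty$ maps to $Z^+$, the core never changes again.

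In $F_\infty$, the set $\fc(z)$ consists of core elements and functional descents from core elements. By Lemma~\ref{lem:forest}, the descents from a core element of type $\sigma$ map into $\fc(o)$ in $U_\sigma$. From there they map to $\E^\sigma_K$ and to $F_{t+K}$, fixing that core element.\qed
\end{proof}

\subsection{Pumping a Lineage}

A \emph{small witness} is a closed structure, of size bounded by a constant, whose run has an infinite lineage. Let $\eta_j$ be the history of $x_{j-1}$ from time $t_j-1$. There are at most $p(b)=g(b+2)^d$ pairs of a generator and a history that does not change after time $b$.

\begin{lemma}\label{lem:pump}
Let $j<j'$, and let $j$ be a barrier of $(j',t)$ for all $t\ge t_{j'}$. Suppose that $\rho_j=\rho_{j'}$ and $\eta_j=\eta_{j'}=\eta$, and that $\eta$ does not change after time $b$. Then the run of $\E^\eta_b$ has an infinite lineage.
\end{lemma}
\begin{proof}
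Suppose an element of $\E^\eta$ has history $\eta$ from some time on. Then $\rho_j$ is active at it at that time. By Lemma~\ref{lem:local}, the lineage $x_j,\dots,x_{j'-1}$ is reproduced below it, with the same histories up to a time shift. The last copy again has history $\eta$ from a later time on. Starting from $o$, we repeat this forever. After time $b$ the driving adds nothing.\qed
\end{proof}

We define constants by
\[b_0=1,\qquad \lambda_\ell=40Kp(b_\ell),\qquad b_{\ell+1}=b_\ell+\lambda_\ell+K(\lambda_\ell+2),\qquad n=4b_{2d}.\]
A \emph{fast descent} consists of $n$ barriers $j_1<\dots<j_n$ of $(j_n,t_{j_n})$ with $t_{j_n}-t_{j_1}\le4Kn$.

\begin{lemma}\label{lem:fast}
If some lineage has a fast descent, there is a small witness.
\end{lemma}
\begin{proof}
A history changes at most $d$ times. So for some $\ell<2d$, at least $n/2$ of the barriers $j$ satisfy $\eta_j(b_\ell)=\eta_j(b_{\ell+1})$. Write $b=b_\ell$, $H=b_{\ell+1}$ and $\lambda=\lambda_\ell$. At least $n/4$ of these barriers also satisfy $t_j+H\le t_{j_n}$.

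Their birth times are covered by at most $5Kn/\lambda+1<n/(4p(b))$ intervals of $\lambda$ time points each. Hence two of them, $j<j'$, satisfy $t_{j'}-t_j<\lambda$ and $\rho_j=\rho_{j'}$, and have histories that agree up to time $b$. Let $\eta$ follow these histories up to time $b$, and keep the value $\sigma=\eta(b)$ afterwards.

Both $\eta_j$ and $\eta_{j'}$ agree with $\eta$ up to time $H$. Since $H\ge b+K$, the type $\sigma$ is saturated. So $\E^\eta$ maps to $U_\sigma$, its root has history $\eta$, and its root is settled at time $b+K$.

By Lemma~\ref{lem:local}, $\E^\eta$ contains a copy $y_j,\dots,y_{j'}$ of $x_j,\dots,x_{j'}$ with the same types up to time $H$, and $y_j$ is a barrier for $y_{j'}$ at time $H$. There are at most $\lambda$ copies, all born by time $\lambda$. By Lemma~\ref{lem:growth}(a), they are settled by time $b+K+\lambda+K\lambda=H-K$. By Lemma~\ref{lem:growth}(b), $y_j$ remains a barrier forever.

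Consider the history of $y_{j'-1}$ from the time just before the birth of $y_{j'}$. It agrees with $\eta_{j'}$ for at least $H-\lambda\ge b$ rounds, until time $H$, and does not change afterwards. So it equals $\eta$, and Lemma~\ref{lem:pump} applies to the copy. Finally, $\E^\eta_b$ has at most $(1+gk)^b$ elements.\qed
\end{proof}

In the next two lemmas, $F_0$ has $m$ elements, $L=Kn$ and $\tau_1=2(K+1)\tau_0$.

\begin{lemma}\label{lem:lag}
If a lineage has no fast descent, then at each time $t\ge\tau_1$ all its elements of age at least $L$ are settled.
\end{lemma}
\begin{proof}
Let $s\ge\max(t_i,\tau_0)$, and suppose $(i,s)$ has $h$ barriers that are unsettled at time $s$. Applying Lemma~\ref{lem:growth}(a) along the path from the core shows that $x_i$ is settled at time $s+Kh$.

Now suppose $x_i$ is unsettled at time $t$, where it has age $a\ge L$, and suppose $t_i\ge\tau_0$. Then $(i,t_i)$ has $h>a/K\ge n$ unsettled barriers. Since no $n$ of them form a fast descent, the oldest has age more than $4Kn\lfloor h/n\rfloor\ge2Kh>2a$ at time $t_i$.

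We repeat this argument, going back in time and more than doubling the age at each step. We end with an element that was born before $\tau_0$ and is unsettled at some time $t'$. It has at most $\tau_0$ barriers, so $t'<(K+1)\tau_0$ by the first paragraph. The difference $t-t'$ is the sum of the preceding ages. This sum is at most the last age, which is at most $t'$. Hence $t<\tau_1$.\qed
\end{proof}

\begin{lemma}\label{lem:walk}
There is a constant $c'$ such that, if a lineage without fast descents has a birth after time $c'm^2$, then there is a small witness.
\end{lemma}
\begin{proof}
\emph{The fixed part.} Let $\tau_2=\tau_1+L+K$. In $F_{\tau_2}$, let $Z$ be the union of the sets $\fc(x)$, where $x$ is in the core or is a lineage element born by time $\tau_1$. It is closed under parents. By Lemmas~\ref{lem:lag} and~\ref{lem:complete}, it is complete and never changes. Each of its elements lies on a functional descent from one of these $x$. So $|Z|$ is at most a constant times $m^2$.

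Consider a time $t\ge\tau_2$ before the last birth. The \emph{head} is the last element $x_i$ born by time $t$. A generator is active at an element only at the first time that its left side holds there. So the type of $x_i$ changes at time $t_{i+1}-1$, unless this is its birth time. By Lemma~\ref{lem:lag}, the head has age at most $L$.

Call a barrier of $(i,t)$ \emph{old} if its age is at least $L+K$. Let $Y_t$ be the union of $Z$ and the sets $\fc(x_j)$ for old barriers $j$. This set is closed under parents and is complete.

An old barrier $j$ outside $Z$ has $t_j>\tau_1$, so $\eta_j$ does not change after time $L$. If there are more than $p(L)$ such barriers, two of them have the same generator and history. Lemmas~\ref{lem:growth}(b) and~\ref{lem:pump} then give a small witness. So we may assume there are at most $p(L)$. Every element of $Y_t\setminus Z$ lies on a functional descent from one of them, and hence $|Y_t\setminus Z|$ is bounded by a constant.

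\emph{States.} Let $W_t$ be the branch that hangs from $Y_t$ and contains the head; it is empty if the head is in $Y_t$. Its top is a barrier that is not old. So its size is bounded by a constant, by Lemma~\ref{lem:local}. The sets $Y_t\setminus Z$ and $W_t$ form a tree $Q_t$ that hangs from the last element $z_t\in Z$ on the path to the head. Let $r$ be a constant that exceeds $(1+gk)(|Q_t|+1)$ for all $t$.

The \emph{state} $q_t$ records:
\begin{itemize}
\item the tree $Q_t$ and its role facts with $z_t$, with $W_t$ and the head marked;
\item the age of the head;
\item the \emph{view} of $z_t$, that is, which $z_t\cdot w$ with $|w|\le r$ exist, and their types.
\end{itemize}
The number of possible states is bounded by a constant.

\emph{Transitions are local.} Let $F'$ be a closed justified forest whose core $Z'$ is complete, and let $z'\in Z'$ have the same view as $z_t$. Suppose that $F'$ contains a copy of $Q_t$ at $z'$ in which $W_t$ is an entire branch. We claim that there is a word $w_t$, independent of $F'$, with $|w_t|\le r$ and $z_{t+1}=z_t\cdot w_t$, such that one round later $F'$ contains such a copy of $Q_{t+1}$ at $z'\cdot w_t$. The head stays or gives birth in $F'$ exactly as in $F_t$.

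Indeed, $Z'$ and the copy of $Y_t\setminus Z$ form a complete structure. Like $Y_t$, it is settled and closed under functional successors, by Lemma~\ref{lem:complete}(a). Take $W_t$, the paths attached to it in this round, and the new lineage element if there is one. Close these as in Lemma~\ref{lem:local}. Whenever an element hanging from some $a\in Y_t$ satisfies the conditions for being $a\cdot e$, merge it with the existing element $a\cdot e\in Y_t$.

The elements of $Z$ met in this process have the form $z_t\cdot w$ with $|w|\le r$, and only their types matter. So the same steps apply in $F'$. When no step is left, each surviving piece is a branch whose top is not a functional successor of its parent. As in Lemma~\ref{lem:local}, the rest of the closure does not affect it.

An ancestor of the new head that lies in $Y_t$ also lies in $Y_{t+1}$, since the old barriers above it are still old barriers. So $Q_{t+1}$ lies within $Y_t$ and the piece containing the head, and $W_{t+1}$ is an entire branch of that piece. This proves the claim.

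\emph{A small structure.} For suitable $c'$, some pair $(z_t,q_t)$ repeats. Let $\Delta$ be the set of triples $(q_t,w_t,q_{t+1})$ between the two occurrences. Introduce a unary predicate $P_q$ for each state $q$, and let $\varphi_\Delta$ say the following.
\begin{itemize}
\item The structure is complete, and some $P_q$ is non-empty.
\item Each $z\in P_q$ has the view recorded in $q$, and satisfies $z\cdot w\in P_{q'}$ for some $(q,w,q')\in\Delta$.
\end{itemize}
This is a $C^2$ sentence computable from $\Delta$. It has the finite model $Z$, where $P_q$ consists of the $z_t$ with $q_t=q$ between the two occurrences.

We can list all candidates for $\Delta$, decide which $\varphi_\Delta$ are finitely satisfiable, and search for a model of each of these. So our $\varphi_\Delta$ has a model $Z'$ of size bounded by a constant. Choose $z'\in P_q$ and attach the tree of $q$ to it. This gives a closed justified forest with core $Z'$. By the claim, its run follows transitions from $\Delta$ forever. The age of the head stays at most $L$, so there are infinitely many births.\qed
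\end{proof}

\subsection{The Acyclicity Notion}\label{sec:notion}

\begin{theorem}\label{thm:bound}
From a $k$-tame TBox $\T$ and $k$ one can compute a number $N$ such that the following are equivalent.
\begin{enumerate}
\item $\T$ terminates.
\item The chase stops within $Nm^2$ rounds on every ABox with $m$ individuals, for all $m$.
\item The chase stops within $N^3$ rounds on every ABox with at most $N$ individuals.
\end{enumerate}
\end{theorem}
\begin{proof}
If some $\fc(o)$ is infinite, take $N=1+gk$. All three statements then fail, by Lemma~\ref{lem:transfer}(b). Otherwise, let $N$ exceed both $c'$ and $1+gk$ times the size bounds for small witnesses in Lemmas~\ref{lem:fast} and~\ref{lem:walk}.

Suppose (2) fails. By Lemma~\ref{lem:transfer}(a), some lineage has a birth after time $c'm^2$. Lemma~\ref{lem:fast} or Lemma~\ref{lem:walk} gives a small witness. By Lemma~\ref{lem:transfer}(b), the chase never stops on some ABox with at most $N$ individuals. So (1) and (3) fail. Clearly (2) implies (1) and (3).\qed
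\end{proof}

\begin{definition}
A \hsriq{} TBox $\T$ is \emph{small instance acyclic (SIA)} if $\T^\circ$ satisfies condition~(3) of Theorem~\ref{thm:bound}, with $k$ taken from Lemma~\ref{lem:tame}.
\end{definition}

\begin{theorem}\label{thm:sia}
It is decidable whether a \hsriq{} TBox $\T$ is SIA. If it is, then $\T$ terminates. If $\T$ has no one-sided axiom, then $\T$ terminates if and only if it is SIA.
\end{theorem}
\begin{proof}
Condition (3) requires finitely many rounds on finitely many ABoxes, up to isomorphism and names not occurring in the TBox. On an ABox over the signature of $\T$, each fact $P_C(x,y)$ derived by $\T^\circ$ is witnessed by a non-empty path over $\Rt(C)$. So $\T^\circ$ derives no additional facts over that signature, and the two chases apply the same existential axioms. The last statement holds because $\T^\circ=\T$ in that case.\qed
\end{proof}

We end the section by comparing SIA with $\RCA_n$.

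\begin{theorem}\label{thm:compare}
Every TBox that is $\RCA_n$ for some $n$ is SIA. The converse fails.
\end{theorem}
\begin{proof}
We use induction on the construction of $\V_{\T^\circ}$. Each of its facts over the signature of $\T$ lies in $\V_\T$, and each $P_C(s,t)$ is witnessed in $\V_\T$ by a non-empty path over $\Rt(C)$. This holds for the facts over $\star$, and the Datalog rules preserve it. A replacement of $u$ by $t$ can be applied to every edge of a witnessing path. A term that is restricted for $\T$ is also restricted for $\T^\circ$.

So $\T^\circ$ is $\RCA_n$ if $\T$ is. It then terminates by Theorem~\ref{thm:old}, and $\T$ is SIA by Theorem~\ref{thm:bound}. The TBox of Example~\ref{ex} is SIA by Theorem~\ref{thm:sia}, but is not $\RCA_n$ for any $n$.\qed
\end{proof}

\section{One-Sided Role Chains}\label{sec:hard}

The proof of Lemma~\ref{lem:fast} replaces a concept that arrives very late by one that never arrives. A one-sided axiom can rule this out, because it can certify that a finite path leads back to the source of the concept. Arrival times can then serve as counters.

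\begin{theorem}\label{thm:hard}
Termination of \hsriq{} TBoxes is $\Pi^0_2$-complete. Hardness holds for TBoxes that have no at-most axioms and only one chain axiom, which can be of either one-sided form.
\end{theorem}
\begin{proof}
Membership is immediate from the definition. For hardness we use deterministic counter machines. A transition $\iota=(q,c,\delta,q')$ increments counter $c$ if $\delta=1$, requires it to be zero if $\delta=0$, and requires it to be positive and decrements it if $\delta=-1$. We write $\delta_\iota(c')$ for its effect on counter $c'$.

\emph{The machine.} Deciding whether a counter machine $M_0$ halts on all inputs is $\Pi^0_2$-complete \cite{Minsky,Rogers}. We apply a standard time-budget construction. The machine $M$ keeps numbers $a$ and $b$ in its first two counters, and repeats the following from its state $q_0$. It clears all other counters and simulates $b$ steps of $M_0$ on input $\lfloor a/2\rfloor$. It halts if $M_0$ has halted, and otherwise increments $b$.

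Every inner loop counts a counter down, so from any configuration $M$ halts or reaches $q_0$. If $M_0$ is total, then $M$ halts from every configuration. If $M_0$ diverges on $\ell$, then $M$ diverges from $(q_0,2\ell,0,\dots,0)$.

\emph{The TBox.} We express $\forall R^-$ by a fresh role name that includes $R^-$. We write $C\leadsto C'$ for the axioms $C\sqsubseteq\exists W.X$ and $X\sqsubseteq\forall W^-.C'$, where $W$ and $X$ are fresh. At a created element, they derive $C'$ exactly one round after $C$.

The TBox has the following axioms, for all states $q$, transitions $\iota$, counters $c$, all $\delta\in\{-1,0,1\}$ and all $0\le i<6$.
\begin{align}
&\s Q_q\sqsubseteq\exists\s D.\s J,\quad \s J\sqsubseteq\exists\s E.\s J,\quad \s E^-\sqsubseteq\s E,\quad \s E\sqsubseteq\s D,\quad \s D\sqsubseteq\s S,\notag\\
&\qquad \s J\sqsubseteq\forall\s E.\s{Ok},\quad \s{Ok}\sqsubseteq\forall\s D^-.\s{Ready}\label{ax:dummy}\\
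&\s{Stop}_\iota\sqsubseteq\forall\s D.\s H_\iota,\quad \s H_\iota\sqcap\s{Ok}\sqsubseteq\s B_\iota,\quad \s{Ok}\sqsubseteq\s{Stop}_\iota,\quad \s{Ready}\leadsto\s{Stop}_\iota\label{ax:stop}\\
&\s Z_c^i\leadsto\s Z_c^{i+1},\quad \s Z_c^6\sqsubseteq\forall\s S.\s Z_c^0,\quad \s Z_c^{3+3\delta}\sqsubseteq\forall\s S.\s Y_{c,\delta},\quad \s B_\iota\sqcap\s Y_{c,\delta_\iota(c)}\sqsubseteq\s Z_c^0\label{ax:signal}\\
&\s Q_q\sqsubseteq\exists\s R.\top,\quad \s S\circ\s R\sqsubseteq\s R,\quad \s{Src}\sqsubseteq\forall\s R.\s G,\quad \s G\sqsubseteq\forall\s R^-.\s{Tok},\quad \s{Src}\sqsubseteq\s Z_c^0\label{ax:source}
\end{align}
For each $\iota=(q,c,\delta,q')$, it also has
\begin{equation}
\s Q_q\sqcap\s{Ready}\sqcap\s{Tok}\sqsubseteq\s A_\iota,\qquad \s A_\iota\sqsubseteq\exists\s S.\s B_\iota,\qquad \s B_\iota\sqsubseteq\s Q_{q'}.\label{ax:step}
\end{equation}
If $\delta=0$, we add the conjunct $\s Z_c^0$ to the left side of the first axiom in (\ref{ax:step}). If $\delta=-1$, we add $\s Z_c^0\sqsubseteq\s{Stop}_\iota$.

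\emph{Side elements.} Consider any ABox. Call a created element \emph{main} if it is created by (\ref{ax:step}), and a \emph{dummy} if it is created by (\ref{ax:dummy}). All other created elements are leaves, at which no existential axiom ever applies.

A dummy created through $\s D$ has no state concept until it gains an $\s E$-successor, one round later. Whenever an $\s E$-successor is created, it and its creator obtain $\s{Ok}$ and all $\s B_\iota$. They become mutual $\s E$-, $\s D$- and $\s S$-successors, and from then on create only leaves. Each element applies each existential axiom at most once. By K\"onig's lemma, the chase is therefore infinite exactly if there is an infinite chain of main elements.

\emph{Main elements.} Let $x$ be a main element born at time $t$. It has exactly one concept $\s B_\iota$, and hence one state. It obtains $\s{Ready}$ at time $t+2$. From then on, its dummy is a witness for $\s A_\iota\sqsubseteq\exists\s S.\s B_\iota$ exactly when $x$ has $\s{Stop}_\iota$. Since $x$ has every $\s{Stop}_\iota$ at time $t+3$, it can create main elements only in round $t+3$.

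The $\s R$-successors of $x$ are leaves in its own tree. So by (\ref{ax:source}), $x$ obtains $\s{Tok}$ at time $t+1$ if an $\s S$-path leads to it from an individual in $\s{Src}$, and never otherwise. In the former case, the first two axioms of (\ref{ax:signal}) carry each $\s Z_c^0$ along this path. It thus reaches $x$ at some finite time $z_c\ge t$. We assign to $x$ the configuration with its state and the counter values $n_c=\lfloor(z_c-t)/3\rfloor$.

At time $t+2$, the element $x$ has $\s Z_c^0$ exactly if $n_c=0$. So it creates a main element for $\iota$ exactly if $\iota$ is enabled in its configuration. By (\ref{ax:signal}), this child is born at time $t+3$ and receives $\s Z_c^0$ at time
\[\max\{t+3,\ z_c+3+3\delta_\iota(c)\}.\]
Its counter values are therefore $n_c+\delta_\iota(c)$.

\emph{Correctness.} In an infinite chain of main elements, every element has $\s{Tok}$. The chain thus describes an infinite computation of $M$, and $M_0$ is not total.

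Conversely, suppose $M_0$ diverges on $\ell$. Take an ABox consisting of an $\s S$-path $a_0,\dots,a_\ell$ and the facts $\s{Src}(a_0)$, $\s Q_{q_0}(a_\ell)$, and $\s Z_c^0(a_\ell)$ for all $c\ne1$. Then $\s Z_1^0$ reaches $a_\ell$ at time $6\ell$. So $a_\ell$ behaves like a main element born at time $0$ with configuration $(q_0,2\ell,0,\dots,0)$, and the chase is infinite.

For the other one-sided form, introduce names $\s R'$ and $\s S'$, with role inclusions making them the inverses of $\s R$ and $\s S$. Then replace the chain axiom by $\s R'\circ\s S'\sqsubseteq\s R'$.\qed
\end{proof}

The same construction shows that the quantification over all ABoxes is essential in Theorem~\ref{thm:sia}.

\begin{corollary}
It is undecidable whether the chase stops on a given ABox, even for TBoxes without chain axioms and at-most axioms.
\end{corollary}
\begin{proof}
Build the TBox above for an arbitrary deterministic counter machine, omitting (\ref{ax:source}) and the conjunct $\s{Tok}$. The chase of the ABox consisting of $\s Q_{q_0}(a)$ and all $\s Z^0_c(a)$ stops exactly if the machine halts from zero counters.\qed
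\end{proof}

\section{Conclusions and Future Work}\label{sec:end}

SIA is a decidable termination condition for \hsriq{} that strictly contains every $\RCA_n$. It is exact in the presence of inverses, at-most restrictions, transitivity and stratified role chains. Each of the two remaining forms of role chain makes termination $\Pi^0_2$-complete. This settles decidability for every choice of allowed forms.

We have shown only that the number $N$ is computable. The bound from our proof is far too large for an implementation, and the exact complexity of the decidable case remains open. Our results also concern the deterministic strategy of \cite{CFH}. Termination under all fair orders of rule application, in the presence of at-most restrictions, is a separate question.

\end{document}
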